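\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{coex}[theo]{Counterexample}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{The type of simple random walks on lattices\\ with independently directed lines}
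\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the simple random walk on $\Z^2$ with two-way vertical edges and one-way horizontal lines. We give a necessary and sufficient condition for almost sure recurrence when the directions of the lines are independent, with arbitrary laws. For a periodic orientation perturbed by symmetric defects whose probability decreases with the height $|y|$, the condition becomes a Wiener test for an explicit set of real numbers. The critical power $1/|y|$ of Campanino and Petritis is recurrent, and the transition takes place at $\log|y|/|y|$. The natural integral test is correct for regular decay profiles, but it fails for some monotone ones.
\end{abstract}

\section{Introduction}
\subsection{Motivations}

Make every horizontal line of $\Z^2$ one-way and leave the vertical edges undirected. The simple random walk on this graph is a lattice version of the model of Matheron and de Marsily \cite{MM} for transport in a stratified medium. Campanino and Petritis \cite{CP03} found that its type depends on the directions of the lines: alternating directions give recurrence, and i.i.d.\ symmetric ones give transience. Transience was later proved for correlated directions \cite{GL,Pene}, for random holding probabilities \cite{DP}, and recently for lattices whose vertical lines are randomly directed as well \cite{BP}. To interpolate between the two types, Campanino and Petritis \cite{CP14} perturbed a periodic orientation by random defects with density decaying like $|y|^{-\beta}$. They located a transition at $\beta=1$ and left that value open.

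The closest later work is due to Br\'emont \cite{B16,B17}. He characterised recurrence, for each \emph{fixed} sequence of directions, by the divergence of a series. For random directions this series is random, and one still has to decide whether it diverges. The applications in \cite{B16}, as summarised in \cite{B19}, give recurrence when the partial sums of the directions are $O(\sqrt{\log n})$. They give transience for independent directions whose partial sums exceed $(\log n)^{1+\delta}$ with a probability that is bounded below on average. In \cite{B19} the critical size in the independent case is predicted to be $\log n$.

Here we determine the type for every independent sequence of directions. The predicted size turns out to be right for symmetric defects with a regular profile. For general decreasing profiles the answer is a capacity condition, and for biased defects the threshold is different.

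\subsection{Notation and definitions}

\begin{defi}
Given $\eps\in\{-1,1\}^{\Z}$, the \textbf{simple random walk} on $\Z^2_\eps$ jumps from $(x,y)$ to each of $(x,y+1)$, $(x,y-1)$ and $(x+\eps_y,y)$ with probability $1/3$. It is \textbf{recurrent} if, started at the origin, it returns there almost surely, and \textbf{transient} otherwise.
\end{defi}

\begin{defi}\label{def:model}
Let $f:\Z\to\{-1,1\}$ be periodic with zero sum over a period, and let $p:\{0,1,\dots\}\to[0,1]$. Take independent variables $\lambda_y\in\{0,1\}$ and $\rho_y\in\{-1,1\}$ with $\P(\lambda_y=1)=p(|y|)$ and $\E\rho_y=0$. The \textbf{perturbed periodic lattice with profile $p$} has directions $\eps_y=(1-\lambda_y)f(y)+\lambda_y\rho_y$.
\end{defi}

\begin{theo}[\cite{CP14}]\label{thm:old}
If $p(y)=cy^{-\beta}$ for large $y$, the walk is almost surely transient for $\beta<1$ and almost surely recurrent for $\beta>1$.
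\end{theo}

For a real sequence $a$ and a finite set $I$, write $a(I)=\sum_{y\in I}a_y$. For $k\ge1$ and $n=2^k$, put
\[
W_k(a)=\Big(1+\frac1{n^2}\sum_I a(I)^2\Big)^{1/2},\qquad D_k(a)=\sum_{|y|<n}\Big(1-\frac{|y|}n\Big)a_y,
\]
where $I$ runs over the integer intervals contained in $(-n,0)$ or in $(0,n)$. Also put
\[
\Phi(s,s',x)=\int_s^{2s'}\frac{dr}{r^2+x^2},\qquad h_r(x)=\frac r{r^2+x^2}.
\]
For independent $\eps_y$, let $\bar\eps_y=\E\eps_y$, $v_y=\Var\eps_y$ and $V(x)=\sum_{|y|\le x}v_y$. Our criterion uses three deterministic sequences:
\[
V_k=V(n/2),\qquad \mu_k=D_k(\bar\eps),\qquad
w_k^2=\E W_k(\eps)^2=W_k(\bar\eps)^2+\sum_{|y|<n}v_y\frac{|y|}n\Big(1-\frac{|y|}n\Big).
\]
Set $H_k(x)=\Phi(w_k,w_{k+1},\mu_k+x)$, and let $B$ be a standard Brownian motion.

\subsection{Results}

\begin{theo}\label{thm:main}
Let the directions $\eps_y$ be independent, with arbitrary laws. The series
\begin{equation}\label{eq:series}
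\sum_{k\ge1}H_k(B(V_k))
\end{equation}
either converges almost surely or diverges almost surely. For almost every $\eps$, the walk is transient in the first case and recurrent in the second. If $V$ is bounded, divergence is equivalent to $\sum_kH_k(0)=\infty$. If $V$ is unbounded, it is equivalent to
\[
\sum_j\gamma_j=\infty,\qquad\text{where }\ \gamma_j=\E\Big[1\wedge\sum_{k:\,2^j\le V_k<2^{j+1}}H_k(B(V_k))\Big].
\]
\end{theo}

For $V\equiv0$ this is a form of Br\'emont's criterion. For the lattices of Definition \ref{def:model} with a decreasing profile, the Brownian motion can be eliminated. The \textbf{capacity} of a finite set $A\subset\R$ is defined by $\Capa(\emptyset)=0$ and
\[
\frac1{\Capa(A)}=\min_\nu\sum_{a,b\in A}\frac{\nu(a)\nu(b)}{\sqrt{1+|a-b|}},
\]
the minimum being taken over probability measures on $A$.

\begin{theo}\label{thm:wiener}
Consider the perturbed periodic lattice with any non-increasing profile $p$. Put
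\[
\tau_k=1+2^{-k}\sum_{|y|\le2^k}|y|\,p(|y|),\qquad T_k=\tau_1+\dots+\tau_k,\qquad \cT=\{T_k:k\ge1\}.
\]
The walk is almost surely recurrent if
\begin{equation}\label{eq:wiener}
\sum_j2^{-j/2}\Capa\big(\cT\cap[2^j,2^{j+1})\big)=\infty,
\end{equation}
and almost surely transient otherwise.
\end{theo}

\begin{rema}
The same kernel governs whether a one-dimensional simple random walk vanishes infinitely often along a prescribed set of times; see \cite{BPP}. We do not use this fact.
\end{rema}

\begin{coro}\label{cor:integral}
Let $\Sigma=\sum_{n\ge1}n^{-1}(1+V(n))^{-1/2}$.
\begin{enumerate}
\item For arbitrary independent directions, $\Sigma<\infty$ implies almost sure transience.
\item In Theorem \ref{thm:wiener}, suppose that $yp(y)$ is eventually monotone. Then the walk is almost surely recurrent if and only if $\Sigma=\infty$.
\end{enumerate}
In particular, if $p(y)=c(\log y)^\alpha/y$ for large $y$, the walk is almost surely recurrent for $\alpha\le1$ and almost surely transient for $\alpha>1$.
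\end{coro}

The value $\alpha=0$ is the case $\beta=1$ of Theorem \ref{thm:old}. That single case can also be extracted from Br\'emont's criterion with little work; our contribution is the whole range. At $\alpha=1$ the partial sums have size $\log n$, as predicted in \cite{B19}. The last two statements show that neither Theorem \ref{thm:main} nor Theorem \ref{thm:wiener} can be replaced by the integral test.

\begin{prop}\label{prop:bias}
In Definition \ref{def:model}, let $p$ be non-increasing, but let the $\rho_y$ have a common mean $\bar\rho$ with $0<|\bar\rho|<1$. Then the walk is almost surely recurrent if $\sum_nn^{-1}(1+V(n))^{-2}=\infty$, and almost surely transient otherwise. In particular, biased defects make the case $\beta=1$ transient.
\end{prop}

\begin{coex}\label{coex}
With symmetric defects, there is a non-increasing profile for which $\Sigma=\infty$ and the walk is almost surely transient.
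\end{coex}

\section{Technical preliminaries}

The letters $c,C$ denote positive constants that may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$.

\subsection{A fixed lattice}

Let $n=2^k$. The sum defining $W_k$ has fewer than $n^2$ terms, and $D_k(a)$ is the average of $a([-i,i])$ over $0\le i<n$. Therefore:
\begin{equation}\label{eq:pert}
\text{if $|a'(I)|\le A$ for all intervals $I$, adding $a'$ to $a$ changes $W_k$ and $D_k$ by at most $A$.}
\end{equation}
Write $\nabla\varphi_y=\varphi_{y+1}-\varphi_y$, and let $\|\cdot\|$ be the $\ell^2$ norm. Summation by parts on each half-line gives
\begin{equation}\label{eq:dual}
n\big(W_k(a)^2-1\big)=\sup\Big\{\Big|\sum_ya_y\varphi_y\Big|^2:\ \|\nabla\varphi\|\le1,\ \varphi_y=0\text{ for $y=0$ and for }|y|\ge n\Big\}.
\end{equation}
The right side increases with $k$. Hence $W_{k+1}\ge W_k/\sqrt2$ and $w_{k+1}\ge w_k/\sqrt2$.

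Let $s,s'\ge1$ with $s'\ge s/\sqrt2$, and let $K\ge1$. The range of integration of $\Phi(s,s',x)$ contains $[s,\sqrt2s]$ and $[\sqrt2s',2s']$. This gives
\begin{gather}
c\,(h_s(x)+h_{s'}(x))\le\Phi(s,s',x)\le\min\big(1/s,\ \pi/(2|x|)\big),\label{eq:phi1}\\
\Phi(s,Ks',x)\le CK\,\Phi(s,s',x),\qquad\Phi(s/K,Ks',x)\le C_K\Phi(s,s',x).\label{eq:phi2}
\end{gather}
Comparing integrands, we also have
\begin{equation}\label{eq:phi3}
\Phi(s,s',x+y)\le2(1+y^2/s^2)\,\Phi(s,s',x).
\end{equation}
In particular, $\Phi$ changes by a bounded factor when its arguments change by bounded amounts within this domain.

The next proposition is a dyadic form of \cite[Theorem 1.2]{B16}, and the reduction to the horizontal axis is the one used by Br\'emont. We give a short proof by energy estimates, because we need this particular form.

\begin{prop}\label{prop:fixed}
For fixed $\eps$, put $F_k=\Phi(W_k(\eps),W_{k+1}(\eps),D_k(\eps))$. The walk is recurrent if and only if $\sum_kF_k=\infty$.
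\end{prop}

\begin{proof}
The successive positions on the horizontal axis form a random walk on $\Z$. Its steps generate $\Z$, since $\eps_0$ is one of them. Let $\phi$ be the characteristic function of a step, and put $m(t)=3(1-\phi(t))$. By Spitzer's criterion \cite[\S8]{Sp}, such a walk is recurrent if and only if $\int_0^\pi\re(1/m)\,dt=\infty$.

Fix $t\in(0,\pi]$, and put $a=1-\cos t$ and $b=\sin t$. Let $\psi_y$ be the expectation of $e^{itX}$, where $X$ is the abscissa at which the walk from $(0,y)$ first meets the axis. Thus $\psi_0=1$. Given the vertical moves, each sojourn on a line contributes a factor of modulus $2/|3-e^{it}|<1$, so $\psi$ decays exponentially. Conditioning on the first step gives
\[
2\psi_y-\psi_{y+1}-\psi_{y-1}+(a-ib\eps_y)\psi_y=m\one_{y=0}.
\]
Hence, for $\varphi\in\ell^2$,
\begin{equation}\label{eq:weak}
m\varphi_0=\sum\nabla\psi\,\nabla\varphi+\sum(a-ib\eps)\psi\varphi.
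\end{equation}
Taking $\varphi=\bar\psi$ gives $\cE:=\re m=\|\nabla\psi\|^2+a\|\psi\|^2$. So only small $t$ matter, and $|\psi_y-1|\le\sqrt{|y|\cE}$.

The intervals $\Theta_k=[(2^{k+1}W_{k+1})^{-1},(2^kW_k)^{-1}]$ tile a right neighbourhood of $0$. Let $t\in\Theta_k$ and $n=2^k$. Take $\chi_y=(1-|y|/n)_+$ in \eqref{eq:weak}:
\[
m+ibD_k=\sum\nabla\psi\nabla\chi+a\sum\psi\chi-ib\sum\eps(\psi-1)\chi.
\]
Since $\|\nabla((\psi-1)\chi)\|\le3\sqrt\cE$, formula \eqref{eq:dual} and $tnW_k\le1$ yield
\[
|m+ibD_k|\le\sqrt\cE\,\big(\sqrt{2/n}+t\sqrt n+3t\sqrt n\,W_k\big)\le6\sqrt{\cE/n}.
\]
Taking real parts, we get $\cE\le36/n$, and then $|m+ibD_k|\le36/n$.

For a lower bound on $\cE$, put $N=2n$ and suppose that $N\cE\le1/4$. Then $|\psi|\ge1/2$ on $[-N,N]$, so $aN\le2\cE$. Let $\varphi$ be admissible in \eqref{eq:dual} at level $k+1$. Then $|\varphi|\le\sqrt N$ and $\|\nabla(\varphi/\psi)\|\le4$. Testing \eqref{eq:weak} with $\varphi/\psi$ gives
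\[
b\Big|\sum\eps\varphi\Big|\le4\sqrt\cE+2aN^{3/2}\le6\sqrt\cE.
\]
It follows that $1\le t^2N^2W_{k+1}^2\le CN\cE$. Thus $\cE\ge c/n$ in all cases.

We have shown that $\re(1/m)\asymp n/(1+n^2t^2D_k^2)$ on $\Theta_k$. The substitution $r=1/(nt)$ gives $\int_{\Theta_k}\re(1/m)\,dt\asymp F_k$.
\end{proof}

By \eqref{eq:pert}, changing finitely many directions does not change the type. For independent directions the type is therefore almost surely constant.

\subsection{Sums of independent signs}

From now on the $\eps_y$ are independent, and $\eta_y=\eps_y-\bar\eps_y$. The use of H\"older's inequality in the next proof is borrowed from the transience proof of \cite{CP14}.

\begin{lemm}\label{lem:ball}
Let $Z=z+\sum_y\eta_yb_y$ be a finite sum in a Euclidean space, with $z,b_y$ deterministic and $|b_y|\le1$. Put $\sigma^2=\sum v_y|b_y|^2$ and $w^2=\E|Z|^2$. Then $\P(|Z|\le R)\le CR/\sigma$ for $R\ge1$. If $|Z|\ge1$ surely, then $\P(|Z|\le\delta w)\le C\delta^{2/3}$ for all $\delta>0$.
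\end{lemm}

\begin{proof}
We have $|\E e^{i\theta\eta_y}|^2=1-v_y\sin^2\theta$. So, for a standard Gaussian vector $G$,
\[
\E e^{-|Z|^2/2R^2}=\E e^{i\langle Z,G\rangle/R}\le\E\prod_y\exp\big(-\tfrac12v_y\sin^2(\langle b_y,G\rangle/R)\big).
\]
Apply H\"older's inequality with weights $v_y|b_y|^2/\sigma^2$. It bounds the right side by a geometric mean of terms $\E\exp(-\frac12A^2\sin^2(\kappa G_1))$, where $A=\sigma/|b_y|$, $\kappa=|b_y|/R\le1$, and $G_1$ is standard normal. Splitting the integral into periods of $\sin^2$ bounds each term by $C/(A\kappa)=CR/\sigma$.

For the second claim we may assume $1/w\le\delta\le1/4$. The probability is at most $C\delta w/\sigma$ by the first claim, and at most $16\sigma^2/w^2$ by Chebyshev's inequality. The smaller of these is at most $C\delta^{2/3}$.
\end{proof}

Let $\Gamma$ be a standard Cauchy variable, independent of everything else. Let $\omega_v$ be the density of $B(v)+\Gamma$. The heavy tail of $\Gamma$ makes the Gaussian approximation valid, up to constants, on the whole line.

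\begin{lemm}\label{lem:cauchy}
\begin{enumerate}
\item If $I$ is a finite set and $v=v(I)$, the density of $\eta(I)+\Gamma$ is $\asymp\omega_v$, with absolute constants.
\item Fix $K$. For large $v$, if $|v'-v|\le Kv^{3/5}$ and $|x'-x|\le Kv^{2/5}$, then $\omega_{v'}(x')\asymp\omega_v(x)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Delta$ be either $\eta(I)$ or $B(v)$. The density of $\Delta+\Gamma$ is $\pi^{-1}\E h_1(x-\Delta)$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E h_1(x-\Delta)\ge(1+v+x^2)^{-1}.
\end{equation}
Also $h_1(x-\Delta)\le2(1+\Delta^2)h_1(x)$, which settles the case of bounded $v$.

Let $v$ be large. Tilting the law by $e^{\theta\Delta}$, with $|\theta|\le1$, keeps the signs independent and multiplies each variance by $1+O(\theta)$. Therefore the tilted mean is $\theta v+O(\theta^2v)$, and
\begin{equation}\label{eq:mgf}
\log\E e^{\theta\Delta}=\theta^2v/2+O(|\theta|^3v).
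\end{equation}
Chernoff's bound gives $\E[1+\Delta^2;|\Delta|>v^{0.55}/2]\le C/v$. So this range of $\Delta$ contributes to $\E h_1(x-\Delta)$ at most a constant times the right side of \eqref{eq:jensen}.

In the remaining range we use the uniform local limit theorem (see \cite{Pit}). It states that a sum $S$ of independent Bernoulli variables with variance $\sigma^2$ satisfies
\[
\sup_{l\in\Z}\big|\sigma\P(S=l)-(2\pi)^{-1/2}e^{-(l-\E S)^2/2\sigma^2}\big|\le C/\sigma.
\]
Let $y$ lie in the lattice of span $2$ carrying $\eta(I)$, with $|y|\le2v^{0.55}$. Apply the theorem under the tilt $\theta=y/v$. Together with \eqref{eq:mgf}, it gives
\[
\P(\eta(I)=y)\asymp v^{-1/2}e^{-y^2/2v}.
\]
For such $y$, the right side changes by a bounded factor when $y$ moves by $O(v^{2/5})$ and $v$ moves by $O(v^{3/5})$. Likewise $h_1$ changes by a bounded factor under bounded shifts. Both claims follow.
\end{proof}

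\subsection{The Brownian series}

\begin{lemm}\label{lem:blocks}
Fix $K\ge1$. Let $X_j\ge0$ be a finite random variable determined by $(B(v):2^j/K\le v\le K2^j)$. Then $\sum X_j$ converges almost surely if $\sum\E[1\wedge X_j]<\infty$, and diverges almost surely otherwise.
\end{lemm}

\begin{proof}
The first claim is immediate. Put $Y_j=1\wedge X_j$. Gebelein's inequality \cite{Ge} says that functions of two jointly Gaussian variables are at most as correlated, in absolute value, as the variables themselves. With the Markov property it gives
\[
|\mathrm{Cov}(Y_i,Y_j)|\le C2^{-|i-j|/2}(\E Y_i\,\E Y_j)^{1/2}.
\]
Hence $\Var\sum_{j\le l}Y_j\le C\sum_{j\le l}\E Y_j$, and Chebyshev's inequality concludes.
\end{proof}

This proves the assertions of Theorem \ref{thm:main} about the series \eqref{eq:series} when $V$ is unbounded. If $V$ is bounded, the sums $\eta(I)$ over intervals are almost surely bounded. So are $B(V_k)$ and $w_k-W_k(\bar\eps)$. By \eqref{eq:pert}, $F_k\asymp H_k(0)\asymp H_k(B(V_k))$ with random constants, and the whole theorem follows in this case. \emph{Until the end of Section \ref{sec:rec} we assume that $V$ is unbounded.}

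We next use a last-exit decomposition, as in the potential theory of Markov chains (compare \cite{BPP}). Put $M_k=\eta([-2^{k-1},2^{k-1}])$ and $M_0=V_0=0$. Fix a finite set $\cK$ of indices; all sums and products below are restricted to $\cK$. Recall that $H_k\le1$, and define
\begin{gather*}
u_k(x)=1-\E\prod_{l>k}\big(1-H_l(x+B(V_l)-B(V_k))\big),\\
g_k=H_k\,(1-u_k),\qquad \tilde g_k(x)=\E g_k(x+\Gamma).
\end{gather*}
Telescoping the product and using the Markov property, we get
\begin{equation}\label{eq:last}
u_k(x)=\sum_{l>k}\E g_l(x+B(V_l)-B(V_k)).
\end{equation}
Moreover, $u_k(x)$ lies between $\frac12$ and $1$ times $\E[1\wedge\sum_{l>k}H_l(x+B(V_l)-B(V_k))]$.

\begin{lemm}\label{lem:pot}
We have $\tilde g_k\le2H_k$, and, uniformly in $\cK$, $k\ge0$ and $x$,
\[
\sum_{l>k}\E\tilde g_l(x+M_l-M_k)\asymp\E u_k(x+\Gamma)\asymp u_k(x).
\]
\end{lemm}

\begin{proof}
The function $H_k$ is a mixture of translates of the $h_r$ with $r\ge1$. Since $\E h_r(x+\Gamma)=h_{r+1}(x)\le2h_r(x)$, we have $\E H_k(x+\Gamma)\le2H_k(x)$. This proves the first claim. By Jensen's inequality it also gives $\E u_k(x+\Gamma)\le4u_k(x)$. The reverse bound follows from \eqref{eq:phi3} on the event $|\Gamma|\le1$. The remaining comparison is \eqref{eq:last} combined with Lemma \ref{lem:cauchy}(1).
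\end{proof}

\subsection{Localisation}

The variables $W_k(\eps)$ and $D_k(\eps)$ depend on the same signs. We now show that, for all but a negligible set of $k$, the signs that matter for $W_k$ carry only a small part of the variance of $D_k$.

Let $\cB_j=\{k:2^j\le V_k<2^{j+1}\}$. We only consider large $j$, which discards finitely many $k$. For $k\in\cB_j$, let $\Lambda_k=\{y:2^{k-2j}<|y|\le2^{k+1}\}$. Call $k$ \textbf{regular} if $v(\Lambda_k)\le2^{3j/5}$.

\begin{lemm}\label{lem:irr}
The irregular indices contribute an almost surely finite amount to $\sum F_k$ and to \eqref{eq:series}.
\end{lemm}

\begin{proof}
Leave out the last two indices of $\cB_j$. The other sets $\Lambda_k$ lie in a set of total variance less than $2^{j+1}$, and each $y$ belongs to at most $2j+1$ of them. So $\cB_j$ has at most $Cj2^{2j/5}$ irregular indices.

By \eqref{eq:phi1}, $F_k\le C/(1+|D_k(\eps)|)$. Since $\Var D_k(\eps)\ge V_k/4$, Lemma \ref{lem:ball} gives $\E F_k\le Cj2^{-j/2}$. The same bound holds for $\E H_k(B(V_k))$. Finally $\sum_jj^22^{-j/10}<\infty$.
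\end{proof}

For regular $k\in\cB_j$, put $\eta^k=\eta\one_{\Lambda_k}$ and
\[
W_k'=W_k(\bar\eps+\eta^k),\qquad W_k''=W_{k+1}(\bar\eps+\eta^k),\qquad\delta_k=D_k(\eta^k)-\eta^k([-2^{k-1},2^{k-1}]).
\]
Let $A_k$ be the event that $|\eta^k(I)|\le8\cdot2^{2j/5}$ for all intervals $I$. All these objects depend only on $\eta^k$. Define
\[
F_k'=\one_{A_k}\Phi(W_k',W_k'',\mu_k+M_k+\delta_k).
\]

\begin{lemm}\label{lem:loc}
The following hold for regular $k$.
\begin{enumerate}
\item $\P(A_k)\to1$, and almost surely $F_k\asymp F_k'$ for all large $k$.
\item $\E\delta_k^2\le w_k^2$, $\E(W_k')^2\le w_k^2$ and $\E(W_k'')^2\le w_{k+1}^2$. For all $\delta>0$,
\[
\P(W_k'\le\delta w_k)+\P(W_k''\le\delta w_{k+1})\le C\delta^{2/3}.
\]
\item Let $\kappa\ge0$ be a function of $\eta^k$ that vanishes off $A_k$. For every measurable $g\ge0$,
\[
\E[\kappa\,g(M_k+\Gamma)]\asymp\E\kappa\cdot\E g(B(V_k)+\Gamma).
\]
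\end{enumerate}
\end{lemm}

\begin{proof}
1. The interval $\{y:V(|y|)\le2^{j+2}\}$ contains $\Lambda_k$ for every regular $k\in\cB_j$. Cut it into at most $C2^{2j/5}$ consecutive pieces of variance at most $2^{3j/5}+1$, all but the last having variance larger than $2^{3j/5}$. Let $\Omega_j$ be the event that, within each piece, all partial sums of $\eta$ are bounded in absolute value by $2^{2j/5}$. By \eqref{eq:mgf} and Doob's inequality,
\[
\P(\Omega_j^c)\le C2^{2j/5}\exp(-c2^{j/5}).
\]
So $\Omega_j$ almost surely holds for large $j$. Each half of $\Lambda_k$ meets at most two pieces, so $\Omega_j\subset A_k$. On $\Omega_j$ we also have $|\eta(I)|\le C2^{4j/5}$ for every interval $I$ within the union of the pieces.

Put $N=2^{k-2j}$. Among the intervals defining $W_k$ or $W_{k+1}$, at most $C4^k2^{-2j}$ meet $[-N,N]$. Among the intervals $[-i,i]$ defining $D_k$, a proportion $2^{-2j}$ fail to contain it. Hence, on $\Omega_j$, the differences
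\[
W_k(\eps)-W_k',\qquad W_{k+1}(\eps)-W_k'',\qquad D_k(\eps)-(\mu_k+M_k+\delta_k)
\]
are all $O(2^{-j}2^{4j/5})$. This proves the first claim.

2. The coefficient of $\eta_y$ in $\delta_k$ has modulus at most $\min(s,1-s)$, where $s=|y|/2^k\wedge1$. Its square is at most $s(1-s)$, which gives the bound on $\E\delta_k^2$. Next, $0\le w_k^2-\E(W_k')^2\le2^{-2j}V_k\le1$, so $w_k^2/2\le\E(W_k')^2\le w_k^2$. The variable $W_k'$ is the norm of a vector as in Lemma \ref{lem:ball}, with $|b_y|^2=s(1-s)$, and that lemma applies. The same argument works for $W_k''$.

3. Given $\eta^k$, on $A_k$, the variable $M_k$ is $\eta([-N,N])$ plus a constant of size $O(2^{2j/5})$. Also $0\le V_k-V(N)\le2^{3j/5}$. By Lemma \ref{lem:cauchy}, the conditional density of $M_k+\Gamma$ is $\asymp\omega_{V_k}$.
\end{proof}

\section{Proof of transience}

Let $\cK$ be the set of regular indices in $\cB_j$. We shall show that $\E[1\wedge\sum_\cK F_k']\le C\gamma_j$. Put $Z_k=M_k+\Gamma$ and
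\[
L_k=w_k+2|\delta_k|,\qquad\xi_k=\frac{L_k}{w_k}+\frac{W_k''}{w_{k+1}},\qquad\ell_k=\log^+\frac{w_k}{W_k'},\qquad\kappa_k=\one_{A_k}(\xi_k^2+\ell_k^2).
\]
By Lemma \ref{lem:loc}(2), $\E\kappa_k\le C$. When $W_k'$ is unusually small, $F_k'$ has a high and narrow peak as a function of $M_k$. The first lemma shows that such peaks may be flattened.

\begin{lemm}\label{lem:flat}
$\E[1\wedge\sum_\cK F_k']\le C\,\E[1\wedge\sum_\cK\kappa_kH_k(Z_k)]$.
\end{lemm}

\begin{proof}
By \eqref{eq:phi3} on $\{|\Gamma|\le1\}$, we may replace $M_k$ by $Z_k$ in $F_k'$ at the cost of a constant factor. Write $y_k=\mu_k+Z_k$.

If $|y_k|>L_k$, then $|y_k+\delta_k|\ge|y_k|/2$ and $|y_k|>w_k$. By \eqref{eq:phi1} and \eqref{eq:phi2},
\[
\Phi(W_k',W_k'',y_k+\delta_k)\le4\int_0^{2\xi_kw_{k+1}}\frac{dr}{r^2+y_k^2}\le C\xi_kH_k(Z_k).
\]
If $|y_k|\le L_k$, then \eqref{eq:phi1} gives
\begin{equation}\label{eq:core}
H_k(Z_k)\ge cw_k/L_k^2.
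\end{equation}
The part $r\ge w_k/2$ of the integral is then at most $2/w_k\le C\xi_k^2H_k(Z_k)$. In both cases the modified $F_k'$ is at most $C\kappa_kH_k(Z_k)+S_k$, where
\[
S_k=\one_{A_k\cap\{W_k'<w_k/2\}}\,\one_{|y_k|\le L_k}\int_{W_k'}^{w_k}\frac{dr}{r^2+(y_k+\delta_k)^2}.
\]
On $A_k$, formula \eqref{eq:pert} and regularity give $|W_k'-w_k|+|\delta_k|\le C2^{2j/5}$. So $L_k\le C2^{2j/5}$ on $A_k\cap\{W_k'<w_k/2\}$.

Let $N$ be minimal with $V(N)\ge2^{j-1}$. By regularity, $[-N,N]$ meets no $\Lambda_k$ with $k\in\cK$. Condition on $(\eps_y)_{|y|>N}$, and keep only those $k$ for which $A_k\cap\{W_k'<w_k/2\}$ occurs. Each $S_k$ is now a function of $x=\eta([-N,N])+\Gamma$. It is supported on an interval $I_k$ of length $2L_k$, and $\int S_k\,dx\le\pi\ell_k$. By Lemma \ref{lem:cauchy}, the law $\nu$ of $x$ has a density that is constant on each $I_k$ up to a bounded factor.

Put $S=\sum_k\ell_k\one_{I_k}/|I_k|$ and $\cR=\{S>1\}$. Call $k$ \emph{heavy} if $|I_k\cap\cR|\ge|I_k|/2$. The heavy intervals have a subfamily with the same union that covers no point more than twice. So their union has $\nu$-measure at most $C\nu(\cR)$. For every other $k$,
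\[
\int S_k\,d\nu\le C\int_{\cR^c}\ell_k\one_{I_k}|I_k|^{-1}\,d\nu.
\]
Consequently
\[
\int\Big(1\wedge\sum S_k\Big)d\nu\le C\nu(\cR)+C\int_{\cR^c}S\,d\nu=C\int(1\wedge S)\,d\nu.
\]
Finally, \eqref{eq:core} gives $S\le C\sum_k\ell_k\xi_kH_k(Z_k)\le C\sum_k\kappa_kH_k(Z_k)$.
\end{proof}

\begin{lemm}\label{lem:upper}
$\E[1\wedge\sum_\cK\kappa_kH_k(Z_k)]\le C\gamma_j$.
\end{lemm}

\begin{proof}
Let $E$ be the event that $u_k(Z_k)\ge1/2$ for some $k\in\cK$, and put $Y=\sum_\cK\tilde g_l(Z_l)$. By Lemma \ref{lem:pot},
\[
\E Y\le C\,\E u_0(\Gamma)\le Cu_0(0)\le C\gamma_j.
\]
By the same lemma, at the first index $k$ with $u_k(Z_k)\ge1/2$, the conditional expectation of $Y$ is at least $c$. Hence $\P(E)\le C\gamma_j$.

Off $E$, we have $H_k(Z_k)\le2g_k(Z_k)$ for all $k\in\cK$. By Lemma \ref{lem:loc}(3) and \eqref{eq:last},
\[
\E\sum_\cK\kappa_kg_k(Z_k)\le C\sum_\cK\E g_k(B(V_k)+\Gamma)=C\,\E u_0(\Gamma)\le C\gamma_j.\qedhere
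\]
\end{proof}

\begin{proof}[Proof of the transience statement of Theorem \ref{thm:main}]
If \eqref{eq:series} converges, then $\sum\gamma_j<\infty$. By the two lemmas, the sum of $F_k'$ over regular $k$ is almost surely finite. Lemmas \ref{lem:irr} and \ref{lem:loc}(1) give $\sum F_k<\infty$ almost surely, and Proposition \ref{prop:fixed} applies.
\end{proof}

\section{Proof of recurrence}\label{sec:rec}

For regular $k$, let
\[
G_k=A_k\cap\{W_k'\le Kw_k,\ W_k''\ge w_{k+1}/K,\ |\delta_k|\le Kw_k\}.
\]
By Lemma \ref{lem:loc}, we can fix $K$ so that $\P(G_k)\ge1/2$ for all large regular $k$. By \eqref{eq:phi2} and \eqref{eq:phi3}, $F_k'\ge cH_k(M_k)$ on $G_k$.

\begin{proof}[Proof of the recurrence statement of Theorem \ref{thm:main}]
Suppose that \eqref{eq:series} diverges. By Lemma \ref{lem:irr}, it still diverges when restricted to regular indices. So for every large $k_0$ there is a finite set $\cK$ of regular indices, all larger than $k_0$, for which $u_0(0)\ge1/4$. Put
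\[
Y=\sum_\cK\one_{G_k}\tilde g_k(M_k)\le C\sum_\cK F_k'.
\]
By Lemma \ref{lem:loc}(3), formula \eqref{eq:last} and Lemma \ref{lem:pot},
\[
\E Y\ge c\sum_\cK\E g_k(B(V_k)+\Gamma)=c\,\E u_0(\Gamma)\ge c.
\]
For the second moment we drop the indicators. Since $\tilde g_k\le2$ and $u_k\le1$, Lemma \ref{lem:pot} gives
\[
\E Y^2\le2\sum_\cK\E\Big[\tilde g_k(M_k)\Big(\tilde g_k(M_k)+\sum_{l>k}\tilde g_l(M_l)\Big)\Big]\le C\sum_\cK\E\tilde g_k(M_k)\le C.
\]
By the Paley--Zygmund inequality, the sum of $F_k'$ over regular $k>k_0$ exceeds $c$ with probability at least $c$, uniformly in $k_0$. So $\sum F_k'$, and hence $\sum F_k$, diverges with positive probability. Since the type is almost surely constant, the walk is almost surely recurrent.
\end{proof}

\section{Decreasing profiles}

\subsection{Reduction to a capacity estimate}

We work in the setting of Theorem \ref{thm:wiener}, and constants may now depend on $f$. Here $\bar\eps_y=(1-p(|y|))f(y)$ and $p(|y|)\le v_y\le2p(|y|)$. By Abel summation, the sums of $\bar\eps$ over intervals are bounded. By monotonicity, $\sum_{y\le2n}yp(y)\le4\sum_{y\le n}yp(y)$. Hence $\mu_k$ is bounded, $w_k^2\asymp\tau_k$, and $\frac12\le\tau_{k+1}/\tau_k\le2$. With $r_k=\sqrt{\tau_k}$ we obtain $H_k\asymp h_{r_k}$. The type is therefore decided by the series $\sum_kh_{r_k}(B(V_k))$.

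The clocks $T$ and $V$ satisfy $V_k\le8T_k$ and $T_k\le k+4V_k$. Moreover, for $1\le k<l$,
\begin{equation}\label{eq:clock}
V_l-V_k\le8(T_l-T_k),\qquad T_l-T_k\le(l-k)+\tau_k+\tau_l+2(V_l-V_k).
\end{equation}
The first inequality follows from $V_i-V_{i-1}\le8\tau_i$. For the second, expand $\sum_{k<i\le l}(\tau_i-1)$ and split the sum over $y$ at $|y|=2^k$ and $|y|=2^{l-1}$.

For a finite set $A$, let $e$ be $\Capa(A)$ times a minimising probability measure. The optimality conditions give
\begin{equation}\label{eq:equil}
\sum_be(b)(1+|a-b|)^{-1/2}\ge1\quad\text{for }a\in A,\text{ with equality if }e(a)>0.
\end{equation}
So $e$ has both mass and energy equal to $\Capa(A)$. Restricting $e$ to $A'\subset A$ shows that $e(A')\le\Capa(A')$. In particular, capacity is subadditive. Also,
\begin{equation}\label{eq:cap}
c\min\big(|A|,\sqrt{d|A|}\big)\le\Capa(A)\le\min\big(|A|,\sqrt{1+\operatorname{diam}A}\big)
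\end{equation}
if the points of $A$ are at mutual distance at least $d\ge1$. The lower bound comes from the uniform measure.

Suppose first that $T_k\le2k$ for infinitely many $k$. For such $k$, the points $T_l$ with $k/2\le l\le k$ lie in $[k/2,2k]$. By \eqref{eq:cap}, the terms of \eqref{eq:wiener} do not tend to $0$. Moreover
\[
\sum_{k/2\le l\le k}h_{r_l}(B(V_l))\ge\frac{k/2}{2k+\max_{v\le16k}B(v)^2},
\]
and the law of the right side does not depend on $k$. So the Brownian series diverges, and Theorem \ref{thm:wiener} holds in this case.

Otherwise $V_k\asymp T_k$ for large $k$. For large $j$, let
\[
\cB=\{k:2^j\le T_k<2^{j+1}\},\qquad X=\sum_{k\in\cB}h_{r_k}(B(V_k)),\qquad Q=\Capa\{T_k:k\in\cB\}.
\]
By Lemma \ref{lem:blocks}, Theorem \ref{thm:wiener} follows from the estimate
\begin{equation}\label{eq:goal}
\E[1\wedge X]\asymp2^{-j/2}Q,
\end{equation}
which we prove in the next two subsections. We assume $\cB\ne\emptyset$ and write $e_k=e(T_k)$ for the measure in \eqref{eq:equil}. We shall use the elementary bound
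\begin{equation}\label{eq:gauss}
\E h_R(x+B(v))\asymp(R+\sqrt v)^{-1}\qquad\text{for }|x|\le C(R+\sqrt v).
\end{equation}

\subsection{The lower bound}

The clock $V$ may stand almost still while $T$ advances. We group such indices together and spread out their kernels.

Partition $\cB$ from left to right into cells $J=(a,b]$. Here $b$ is the first index after $a$ with $T_b-T_a\ge2(b-a)$, or the last index of $\cB$ if there is none. For $k\in J$, put $R_k^2=T_b-T_a$ and $q_k=|J|^{-1}\sum_{l\in J}e_l$.

If $|J|=1$, then $R_k=r_k$ and $q_k\le1$. If $|J|\ge2$, then $T_{b-1}-T_a<2|J|$ and $\tau_b\le2\tau_{b-1}$. So $R_k^2\le6|J|$, and \eqref{eq:cap} gives $q_k\le2R_k/|J|$. In both cases $q_kR_k\le Cr_k$. Since $h_{R_k}\le(R_k/r_k)h_{r_k}$, we obtain
\[
Y:=\sum_{k\in\cB}q_kh_{R_k}(B(V_k))\le CX.
\]
By \eqref{eq:gauss}, $\E Y\asymp2^{-j/2}Q$.

Let $k\le l$ lie in cells $J$ and $J'$. Each cell strictly between them has $T$-length at least twice its cardinality. So $l-k\le R_k^2+R_l^2+\frac12(T_l-T_k)$. Inserting this in \eqref{eq:clock}, we get
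\begin{equation}\label{eq:cells}
1+|T_{k'}-T_{l'}|\le C(R_k^2+R_l^2+V_l-V_k)\qquad\text{for all }k'\in J,\ l'\in J'.
\end{equation}
The density of $B(V_k)$ is at most $C2^{-j/2}$, and $h_R*h_{R'}=\pi h_{R+R'}$. Therefore
\[
\E\big[h_{R_k}(B(V_k))\,h_{R_l}(B(V_l))\big]\le\frac{C2^{-j/2}}{R_k+R_l+\sqrt{V_l-V_k}}.
\]
By \eqref{eq:cells}, $\E Y^2$ is at most $C2^{-j/2}$ times the energy of $e$, which is $Q$. The Cauchy--Schwarz inequality now gives
\[
\E[1\wedge Y]\ge\frac{(\E Y)^2}{\E Y+\E Y^2}\ge c2^{-j/2}Q.
\]

\subsection{The upper bound}

For $T\in\R$ and $x\ge1$, put
\[
U(T,x)=\sum_{l\in\cB}e_l(x^2+|T-T_l|)^{-1/2}.
\]
For $k\in\cB$ we have $U(T_k,1)\ge1$. Define $x_k>1$ by $U(T_k,x_k)=1/14$. The triangle inequality gives
\begin{equation}\label{eq:lip}
|x_k^2-x_l^2|\le|T_k-T_l|.
\end{equation}
Call $k$ \textbf{covered} if $U(T_k,2r_k)\ge1/2$, and \textbf{exposed} otherwise. For covered $k$ we have $x_k>2r_k$.

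\begin{lemm}\label{lem:hardy}
There are at most $CQ$ exposed indices, and $\sum_{k\ \mathrm{covered}}r_k/x_k\le CQ$.
\end{lemm}

\begin{proof}
If $k$ is exposed, then
\[
\tfrac12\le U(T_k,1)-U(T_k,2r_k)\le e_k+2\sum_{l\ne k}e_l\tau_k(1+|T_k-T_l|)^{-3/2}.
\]
Now $\tau_k=T_k-T_{k-1}\le2(T_{k+1}-T_k)$. Comparison with an integral gives $\sum_{k\ne l}\tau_k(1+|T_k-T_l|)^{-3/2}\le C$. Summing over exposed $k$ proves the first claim.

If $k$ is covered, $U(T_k,\cdot)$ drops by at least $1/4$ on $[r_k,x_k]$. By Cauchy--Schwarz,
\[
\frac1{16x_k}\le\int_{r_k}^\infty|\partial_xU(T_k,x)|^2\,dx.
\]
For $x\ge r_k$ and $T\in[T_{k-1},T_k]$, we have $|\partial_xU(T_k,x)|\le2^{3/2}|\partial_xU(T,x)|$. Hence
\[
\sum_{k\ \mathrm{covered}}\frac{r_k^2}{x_k}\le C\int_\R\int_1^\infty|\partial_xU(T,x)|^2\,dx\,dT.
\]
Expand the square. One of $|T-a|$ and $|T-b|$ is at least $|a-b|/2$, and $\int_\R(x^2+|T|)^{-3/2}dT=4/x$. So
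\[
\int_\R\int_1^\infty\frac{x^2\,dx\,dT}{(x^2+|T-a|)^{3/2}(x^2+|T-b|)^{3/2}}\le\frac8{\sqrt{1+|a-b|/2}}.
\]
The double integral of $|\partial_xU|^2$ is thus at most $C$ times the energy of $e$. Since $r_k\ge1$, the second claim follows.
\end{proof}

\begin{lemm}\label{lem:metric}
Put $\varrho_l=x_l+r_l$. For covered $k$ and every $l\in\cB$,
\[
x_k^2+|T_l-T_k|\asymp\varrho_l^2+|V_l-V_k|.
\]
\end{lemm}

\begin{proof}
The case $l=k$ is clear, so let $d=|T_l-T_k|\ge1$. The right side is at most $C$ times the left, by \eqref{eq:lip}, \eqref{eq:clock} and $\tau_l\le2d$. For the converse, by \eqref{eq:lip} it suffices to bound $d$.

Suppose that $|l-k|\le d/4$. We have $\tau_k\le x_k^2/4\le(x_l^2+d)/4$. Then \eqref{eq:clock} gives $d/2\le x_l^2/4+\tau_l+2|V_l-V_k|$, as required.

Suppose that $|l-k|>d/4$. Consider the indices $i$ from $k$ to $l$; let $m>d/4$ be their number. For any real $a$, we claim that
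\[
\frac1m\sum_i(1+|T_i-a|)^{-1/2}\le14\,(d+|T_l-a|)^{-1/2}.
\]
If $|T_l-a|\ge2d$, this holds term by term. Otherwise the left side is at most $4/\sqrt m\le8/\sqrt d$, because the $T_i$ are $1$-separated, and $8\sqrt3<14$. Averaging $U(T_i,1)\ge1$ over $i$ now gives $U(T_l,\sqrt d)\ge1/14$. That is, $d\le x_l^2$.
\end{proof}

Let $k_0$ be the first index of $\cB$, and put $b_k=B(V_k)-B(V_{k_0})$. Define
\[
\cR=\{x\in\R:\ |x+b_k|\le x_k\text{ for some covered }k\}.
\]

\begin{lemm}\label{lem:range}
$\E|\cR|\le CQ$.
\end{lemm}

\begin{proof}
For covered $k$, either the terms $l\ge k$ or the terms $l\le k$ contribute at least $1/28$ to $U(T_k,x_k)$. Let $\cR^+$ and $\cR^-$ be the parts of $\cR$ produced by these two classes of $k$.

Put $Y(x)=\sum_le_lh_{\varrho_l}(x+b_l)$, so that $\int Y(x)\,dx=\pi Q$. Fix $x$, and stop at the first $k$ of the first class with $|x+b_k|\le x_k$. By Lemma \ref{lem:metric} and \eqref{eq:gauss}, the conditional expectation of $Y(x)$ is then at least
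\[
c\sum_{l\ge k}e_l(x_k^2+T_l-T_k)^{-1/2}\ge c.
\]
So $\P(x\in\cR^+)\le C\,\E Y(x)$, and integration gives $\E|\cR^+|\le CQ$.

For $\cR^-$, subtract from every $b_k$ the value of $b$ at the last index of $\cB$. This only translates $\cR^-$. The same argument then applies with time reversed.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:wiener}]
The variable $B(V_{k_0})$ is independent of $(b_k)$ and has density at most $C2^{-j/2}$. Also $\int h_r=\pi$ and $\int_{|x|>x_k}h_{r_k}\le2r_k/x_k$. Therefore
\begin{align*}
\E[1\wedge X]&\le C2^{-j/2}\,\E\int\Big(1\wedge\sum_{k\in\cB}h_{r_k}(x+b_k)\Big)dx\\
&\le C2^{-j/2}\Big(\E|\cR|+\pi\,\#\{k\text{ exposed}\}+\sum_{k\ \mathrm{covered}}\frac{2r_k}{x_k}\Big).
\end{align*}
Lemmas \ref{lem:hardy} and \ref{lem:range} complete the proof of \eqref{eq:goal}.
\end{proof}

\subsection{Regular profiles and biased defects}

\begin{proof}[Proof of Corollary \ref{cor:integral}]
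1. The hypothesis means that $\sum_k(1+V_k)^{-1/2}<\infty$. Put $s_k=\log(2w_{k+1}/w_k)>0$. For large $k$, bounding the Gaussian density gives $\E H_k(B(V_k))\le Cs_k(1+V_k)^{-1/2}$. Since $w_k\le2^{k+1}$, we have $s_1+\dots+s_k\le Ck$. As $V_k$ is non-decreasing, Abel summation shows that \eqref{eq:series} converges.

2. Assume $\Sigma=\infty$. If $yp(y)$ is bounded, so is $\tau_k$, and \eqref{eq:wiener} follows from \eqref{eq:cap}. Otherwise $yp(y)$ is eventually non-decreasing. Replacing $p$ by a constant on an initial segment does not affect the type, and makes $yp(y)$ non-decreasing everywhere. Then $\tau_k$ is non-decreasing and $T_k\asymp V_k$.

Let $m_j$ be the number of points of $\cT$ in $[2^j,2^{j+1})$. We have $\sum m_j2^{-j/2}=\infty$. This sum still diverges when restricted to the $j$ with $m_j\ge m_{j-1}$, because each decreasing run adds at most a constant times the term preceding it. For such $j$ with $m_j\ge1$, monotonicity of $\tau$ shows that the points in $[2^j,2^{j+1})$ are at mutual distance at least $2^{j-1}/(m_j+1)$. By \eqref{eq:cap}, their capacity is at least $c\min(m_j,2^{j/2})$. This proves \eqref{eq:wiener}.

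For the last assertion, change finitely many values of $p$ to make it non-increasing. For $\alpha>-1$ we have $V(n)\asymp(\log n)^{1+\alpha}$, and smaller $\alpha$ give smaller $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bias}]
Now $\bar\eps_y=(1-p(|y|))f(y)+\bar\rho\,p(|y|)$ and $v_y\asymp p(|y|)$. By monotonicity, $1+|\mu_k|\asymp1+V_k\asymp1+V_{k+1}$. The triangle inequality in the norm defining $W_k$ gives
\[
w_k\le C(1+z_k),\qquad\text{where }z_k=\sum_{|y|<2^k}v_y\sqrt{|y|/2^k}\le C(1+V_k).
\]
If $V$ is bounded, then $H_k(0)\ge c$ and the walk is recurrent. Otherwise $B(V_k)=o(V_k)$ almost surely, so for large $k$,
\[
cV_k^{-2}\le H_k(B(V_k))\le C(1+z_{k+1})V_k^{-2}.
\]
Finally, $\sum_kz_{k+1}(1+V_k)^{-2}\le C\sum_yv_y(1+V(|y|))^{-2}<\infty$. So \eqref{eq:series} diverges if and only if $\sum_k(1+V_k)^{-2}$ does.
\end{proof}

\section{Conclusion, open problems, and further developments}

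When $V_k\asymp T_k$, the series $\Sigma$ is what \eqref{eq:wiener} becomes if capacity is replaced by cardinality. The two differ when the points of $\cT$ cluster, that is, when many consecutive scales contain almost no defects. This is the mechanism behind Counterexample \ref{coex}.

Put $k_i=4+4^2+\dots+4^i$, $N_i=2^{k_i}$ and $N_0=0$. Define $p(0)=1$ and
\[
p(y)=16^i/N_i\qquad\text{for }N_{i-1}<y\le N_i.
\]
This profile is non-increasing. For the $4^{i+1}$ indices $k\in(k_i,k_{i+1}]$ we have $V_k\asymp T_k\asymp16^i$. Hence $\sum_kV_k^{-1/2}=\infty$, that is, $\Sigma=\infty$. For the same indices,
\[
\tau_k\le1+C16^i\big(2^{k_i-k}+2^{k-k_{i+1}}\big).
\]
So $\tau_k\le C$ except for the first and last $4i$ of them. The corresponding part of $\cT$ thus consists of $O(i)$ points together with a set of diameter $O(4^i)$. By subadditivity and \eqref{eq:cap}, its capacity is $O(2^i)$. It meets a bounded number of dyadic intervals, all with $2^{j/2}\asymp4^i$. The series \eqref{eq:wiener} is therefore at most $C\sum_i2^{-i}$, and the walk is almost surely transient.

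Theorem \ref{thm:main} needs no assumption on the laws, but its terms $\gamma_j$ are Gaussian integrals and not closed expressions. We have made the criterion explicit for all decreasing profiles, with symmetric defects and with a fixed bias. We have not done so for drifts $\mu_k$ of size close to $\sqrt{V_k\log\log V_k}$, where we expect tests of Kolmogorov's type to appear. Two other questions remain open here: the growth of the number of returns in the recurrent regime, and the analogue of Theorem \ref{thm:main} for weakly dependent directions.

\begin{thebibliography}{99}
\small

\bibitem{BPP}
I.~Benjamini, R.~Pemantle and Y.~Peres.
Martin capacity for Markov chains.
\emph{Ann. Probab.}, 23:1332--1346, 1995.

\bibitem{BP}
A.~Bou-Rabee and Y.~Peres.
The randomly oriented Manhattan lattice in 2D is transient.
arXiv:2609.07621, 2026.

\bibitem{B16}
J.~Br\'emont.
On planar random walks in environments invariant by horizontal translations.
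\emph{Markov Process. Related Fields}, 22:267--310, 2016.

\bibitem{B17}
J.~Br\'emont.
Markov chains in a stratified environment.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 14:751--798, 2017.

\bibitem{B19}
J.~Br\'emont.
Random walk in a stratified independent random environment.
\emph{Electron. Commun. Probab.}, 24, no.~47, 2019. arXiv:1811.07562.

\bibitem{CP03}
M.~Campanino and D.~Petritis.
Random walks on randomly oriented lattices.
\emph{Markov Process. Related Fields}, 9:391--412, 2003.

\bibitem{CP14}
M.~Campanino and D.~Petritis.
Type transition of simple random walks on randomly directed regular lattices.
\emph{J. Appl. Probab.}, 51:1065--1080, 2014. arXiv:1204.5297.

\bibitem{DP}
A.~Devulder and F.~P\`ene.
Random walk in random environment in a two-dimensional stratified medium with orientations.
\emph{Electron. J. Probab.}, 18, no.~18, 2013.

\bibitem{Ge}
H.~Gebelein.
Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung.
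\emph{Z. Angew. Math. Mech.}, 21:364--379, 1941.

\bibitem{GL}
N.~Guillotin-Plantard and A.~Le~Ny.
Transient random walks on 2D-oriented lattices.
\emph{Teor. Veroyatn. Primen.}, 52:815--826, 2007.

\bibitem{MM}
G.~Matheron and G.~de~Marsily.
Is transport in porous media always diffusive? A counterexample.
\emph{Water Resour. Res.}, 16:901--917, 1980.

\bibitem{Pene}
F.~P\`ene.
Transient random walk in $\Z^2$ with stationary orientations.
\emph{ESAIM Probab. Stat.}, 13:417--436, 2009.

\bibitem{Pit}
J.~Pitman.
Probabilistic bounds on the coefficients of polynomials with only real zeros.
\emph{J. Combin. Theory Ser. A}, 77:279--303, 1997.

\bibitem{Sp}
F.~Spitzer.
\emph{Principles of random walk}. Second edition, Springer, 1976.

\end{thebibliography}
\end{document}
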